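\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\oh}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\KK}{\mathrm K}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
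\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Real Loci of Moduli Spaces of Sheaves on Surfaces]{A Note on Real Loci of Moduli Spaces of Sheaves on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth real projective surface with a real polarization $H$. When $K_X\cdot H<0$, we show that two semistable real or quaternionic sheaves are deformation equivalent exactly when they have the same topological type, and that such sheaves exist with given Chern classes whenever complex ones do and topology allows. The same holds for stable sheaves of odd rank on Enriques surfaces, and on K3 and abelian surfaces under a parity condition which cannot be dropped. Moreover, on an arbitrary surface without real points, we prove that real slope-semistable sheaves of rank two with the same determinant and the same large second Chern class are deformation equivalent.
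\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $X$ be a smooth connected complex projective variety with an antiholomorphic involution $\sigma$, and let $H$ be an ample line bundle defined over $\RR$. If $v$ is a conjugation-invariant class in the topological $K$-group $\KK(X)$, then the moduli space $M_H(v)$ of semistable sheaves of class $v$ has the real structure $E\mapsto\sigma^*\overline E$. A stable sheaf in its real locus carries an antilinear lift $\tau$ of $\sigma$ with $\tau^2=\eps\,\mathrm{id}$ for a unique sign $\eps$. A sheaf with such a lift is called an \emph{$\eps$-sheaf}; it is \emph{real} if $\eps=+$ and \emph{quaternionic} if $\eps=-$. Forgetting the holomorphic structure gives its \emph{topological type}
\[
\kappa(E)\in\KR^\eps(X),
\]
where $\KR^\eps(X)$ is the Grothendieck group of topological $\eps$-bundles \cite{Ati66}. The type is constant in real families. The first two questions about the real locus of $M_H(v)$ are whether it has a point, and whether the type separates its connected components.

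For curves both questions have been answered. Line bundles were treated by Gross--Harris \cite{GH81}. In higher rank and genus at least two, Biswas--Huisman--Hurtubise \cite{BHH10} and Schaffhauser \cite{Sch12} proved that the semistable $\eps$-bundles of each topological type form a nonempty connected space. The components of the coarse real locus in the non-coprime case were counted recently by Schaffhauser--Scognamiglio \cite{SS26}. In this paper we take up the two questions for surfaces.

The argument for curves starts from the fact that the holomorphic structures on a fixed topological $\eps$-bundle form an affine space, in which the unstable ones have codimension at least two. On a surface, holomorphic structures are the solutions of a quadratic equation, and this starting point is lost. The known existence and irreducibility theorems over $\CC$ do not help directly either, since an irreducible real variety can have no real points or many real components. Already $X$ is the moduli space of ideal sheaves of its own points.

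\subsection{Main results}
From now on $X$ is a surface and $v$ has positive rank. Two semistable $\eps$-sheaves are \emph{deformation equivalent} if they can be joined through real families of semistable $\eps$-sheaves (Definition~\ref{def:deformation}). The main theorem reads as follows.

\begin{theorem}\label{thm:main}
Assume that $K_X\cdot H<0$ and that $M_H(v)$ has a complex point. Fix a sign $\eps$.
\begin{enumerate}
\item A semistable $\eps$-sheaf of class $v$ exists if and only if $v$ lifts to $\KR^\eps(X)$.
\item Two semistable $\eps$-sheaves of class $v$ are deformation equivalent if and only if they have the same topological type.
\item In rank at least three, two locally free ones of the same type can be joined through locally free ones.
\end{enumerate}
\end{theorem}

The hypothesis holds for every polarization of a del Pezzo surface, and for some real polarization of every birationally ruled surface. The class $v$ need not be primitive, $H$ need not be generic, and $X(\RR)$ is arbitrary. When all semistable sheaves of class $v$ are stable, part (2) says that the connected components of $M_H(v)(\RR)$ correspond bijectively to the topological types that occur.

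In Kodaira dimension zero a parity condition appears.

\begin{theorem}\label{thm:K3}
Suppose that there is a stable complex sheaf of class $v$, and that either
\begin{enumerate}
\item[(a)] $X$ is an Enriques surface and $v$ has odd rank, or
\item[(b)] $X$ is a K3 or abelian surface and $\chi(w,v)$ is odd for some $w\in\KR^\eps(X)$.
\end{enumerate}
Then a stable $\eps$-sheaf of class $v$ exists if and only if $v$ lifts to $\KR^\eps(X)$. Two such sheaves are deformation equivalent if and only if they have the same topological type.
\end{theorem}

For $\eps=+$, the parity condition holds if $\chi(v\otimes L)$ is odd for some real line bundle $L$, or if the rank is odd and $X(\RR)\neq\varnothing$. Without it the classification fails; see Proposition~\ref{prop:example}.

The type of a real sheaf can be read off from characteristic classes, which gives the following count.

\begin{corollary}\label{cor:rational}
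Suppose that $X$ is rational over $\CC$, that $K_X\cdot H<0$, and that $X(\RR)$ has $s\geq1$ components. Assume that $c_1(v)$ is the class of a real line bundle and that $M_H(v)$ has a complex point.
\begin{enumerate}
\item The real semistable sheaves of class $v$ form at least one and at most $2^{s-1}$ deformation classes. These are distinguished by the second Stiefel--Whitney class on $X(\RR)$.
\item There are exactly $2^{s-1}$ classes if some $\mu$-stable complex sheaf with the same rank and first Chern class has $c_2\leq c_2(v)-s+1$.
\item If $X=\PP^2$, the whole real locus of $M_H(v)$ is nonempty and connected.
\end{enumerate}
\end{corollary}

The last result makes no assumption on the canonical class. It is a real counterpart of the irreducibility theorem of Gieseker--Li \cite{GL94}.

\begin{theorem}\label{thm:pointless}
Let $X$ be any surface with $X(\RR)=\varnothing$, and let $\Lambda$ be a real line bundle. For $c\gg0$, any two real $\mu$-semistable sheaves of rank two with determinant $\Lambda$ and $c_2=c$ can be joined through real families of such sheaves.
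\end{theorem}

\subsection{Strategy of the proof}
We first replace $M_H(v)$ by a fine projective moduli space $P$ of framed sheaves. This removes automorphisms and includes the strictly semistable sheaves. For a fixed $\eps$-sheaf $F$, the groups $\Ext^\bullet(F,E)$ define a class in the real $K$-theory of $P$ which depends only on $\kappa(F)$.

Next we show that a certain top-degree Chern class of this element has odd degree, and that the corresponding Stiefel--Whitney class is nonzero on exactly one component of $P(\RR)$, the one containing $F$. An odd Chern number forces the involution of $P$ to have a fixed point, which gives existence. The Stiefel--Whitney class recovers the component from the type, which gives the classification.

Theorem~\ref{thm:pointless} needs a different argument, because $\Ext^2$ is no longer under control. The main step is to find a non-locally free sheaf in each deformation class. Since $-1$ is a sum of squares in $\RR(X)$, the quadratic parts of the Kuranishi equations are highly indefinite. As a result, real deformations of the restriction of a bundle to a fixed curve lift to the surface. A maximum principle then produces a bundle with a very unstable restriction, and elementary modifications of that bundle reach the boundary.

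\subsection{Related work}
Detecting a point of a complex moduli space by a Chern class of an Ext complex is an idea of Mukai \cite{Muk87}, which Kaledin--Lehn--Sorger \cite[Section~4]{KLS06} developed into a general connectedness argument on K3 and abelian surfaces. The corresponding formulas for the diagonal are due to Ellingsrud--Str{\o}mme \cite{ES93}, Beauville \cite{Bea95} and Markman \cite{Mar02}, and Marian--Zhao \cite{MZ20} applied them to zero-cycles. Sections~\ref{sec:ruled} and~\ref{sec:K3} are real and framed versions of these ideas. The framings follow Engel--Reineke \cite{ER09} and Joyce--Song \cite{JS12}.

For real surfaces, the closest earlier work is that of Fu \cite{Fu25}. He proves that moduli spaces of stable sheaves with primitive invariants on $\PP^2$, and on Poisson surfaces satisfying a $K$-theoretic maximality condition, attain equality in the Smith--Thom inequality. In particular those spaces have real points. Maximality of Hilbert schemes of points is studied in \cite{KR23,BFGK25}. We do not know of an earlier classification of real components by topological type in higher rank on these surfaces, or of an existence theorem without a maximality hypothesis.

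The outline of Section~\ref{sec:pointless}, namely reaching the boundary and then comparing subsheaves of large colength, comes from Gieseker--Li \cite{GL94} and O'Grady \cite{OG96}. The use of elementary modifications along a curve is O'Grady's. His positivity arguments say nothing about an individual real component, and we replace them by a second-order openness criterion from control theory \cite{AS04}.

\subsection{Organization of the paper}
Section~\ref{sec:types} describes topological types and the index map, and Section~\ref{sec:moduli} constructs the framed moduli spaces. Section~\ref{sec:ruled} proves Theorem~\ref{thm:main}, Theorem~\ref{thm:K3}(a) and Corollary~\ref{cor:rational}. Section~\ref{sec:K3} treats K3 and abelian surfaces. Section~\ref{sec:pointless}, which is independent of Sections~\ref{sec:ruled} and~\ref{sec:K3}, proves Theorem~\ref{thm:pointless}.

\subsection*{Notation}\leavevmode\\
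\indent $S(\RR)$: the real locus of a real scheme $S$, with its Euclidean topology\\
\indent $X_1,\dots,X_s$: the connected components of $X(\RR)$\\
\indent $E(n)$: the sheaf $E\otimes H^{\otimes n}$\\
\indent $\chi(\,\cdot\,,\cdot\,)$: the Euler pairing on $\KK(X)$\\
\indent $\sEnd_0E$: the sheaf of traceless endomorphisms of a bundle $E$

\subsection*{Conventions}\leavevmode
\begin{itemize}
\item Semistable and $\mu$-semistable sheaves are torsion-free. Stability without a prefix is Gieseker stability, and it always refers to the underlying complex sheaf. Our reference is \cite{HL10}.
\item We regard a real scheme as a complex scheme with an antilinear involution, except in Section~\ref{sec:pointless}.
\item For $\xi\in\KR^+(S)$, we write $w_i(\xi)\in H^i(S(\RR),\ZZ/2)$ for the Stiefel--Whitney classes of the fixed part of $\xi|_{S(\RR)}$.
\end{itemize}

\section{Real and quaternionic sheaves}\label{sec:types}

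\subsection{Topological types}
Let $E$ be an $\eps$-sheaf on a smooth real projective variety. The evaluation map $H^0(E(n))\otimes\oh(-n)\to E$ is equivariant, so $E$ has a finite resolution by holomorphic $\eps$-bundles. The type $\kappa(E)$ is the alternating sum of their classes. It is additive in exact sequences and locally constant in flat real families. The tensor product of two $\eps$-bundles is real.

\begin{proposition}\label{prop:invariants}
Let $F$ and $G$ be real sheaves on $X$ with the same rank and Euler characteristic, whose determinants are isomorphic as topological real line bundles. Then $w_2(F)$ and $w_2(G)$ differ on an even number of the $X_i$, and $\kappa(F)=\kappa(G)$ if and only if $w_2(F)=w_2(G)$.
\end{proposition}

\begin{proof}
In the Grothendieck group of real coherent sheaves on a smooth surface, an element with rank zero and trivial determinant is a combination of closed points. Hence
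\[
[F]-[G]=[\det F]-[\det G]+z
\]
for a real zero-cycle $z$. Thus $\kappa(F)-\kappa(G)=\kappa(z)$, and $z$ has degree zero.

For $x\in X_i$, the class $e_i=\kappa(\oh_x)$ depends only on $i$. The real sheaves $\oh_x\oplus\sigma^*\overline{\oh_x}$, for $x$ in the connected space $X$, all have the same type $e$, and taking $x\in X_i$ shows that $e=2e_i$. So we can write $\kappa(z)=ne+\sum n_ie_i$ with $n_i\in\{0,1\}$ and $2n+\sum n_i=0$.

Near $x\in X_i$, the fixed part of the Koszul complex of $\oh_x$ is the difference of two plane bundles, identified away from $x$ by a map of winding number one. Therefore $w_1(e_i)=0$, and $w_2(e_i)$ is the class of a point of $X_i$. It follows that $w_2(F)-w_2(G)$ takes the value $n_i$ on $X_i$. Both assertions follow.
\end{proof}

\subsection{The index map}
Let $S$ be a smooth real projective variety, possibly disconnected, and let $\cE$ be an $\eps$-sheaf on $X\times S$, flat over $S$. Denote the projections by $\pi_X$ and $\pi_S$. For a sheaf $F$ on $X$, put
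\[
\cK_F=R\pi_{S*}R\mathcal Hom(\pi_X^*F,\cE).
\]

\begin{lemma}\label{lem:index}
There are homomorphisms $\Ind\colon\KK(X)\to\KK(S)$ and $\Ind\colon\KR^\eps(X)\to\KR^+(S)$, compatible with the forgetful maps and with base change, which send the class of a sheaf, respectively of an $\eps$-sheaf, $F$ to the class of $\cK_F$.
\end{lemma}

\begin{proof}
For a smooth bundle $W$ on $X\times S$, let $\pi_{S!}W$ be the index of the family of Dolbeault operators $\bar\partial+\bar\partial^*$ on $X$ with coefficients in $W$. If $W$ is real, choose the metrics and the connection to be invariant; the index then lies in $\KR^+(S)$ \cite{AtS71}. Set $\Ind(\xi)=\pi_{S!}(\pi_X^*\xi^\vee\cdot[\cE])$.

If $W$ is holomorphic and has no higher cohomology on the fibres, then $\pi_{S!}W=[\pi_{S*}W]$ by Hodge theory. Such bundles generate the Grothendieck group of holomorphic bundles, real or complex. Hence $\pi_{S!}$ agrees with $R\pi_{S*}$ on holomorphic classes.
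\end{proof}

\begin{lemma}\label{lem:odd}
If $S(\RR)=\varnothing$, then every top-degree integral polynomial in the Chern classes of elements of $\KR^+(S)$ has even degree.
\end{lemma}

\begin{proof}
The involution is free, so the $\RR$-vector bundle underlying a real bundle descends to $S/\sigma$. Modulo two, $c_i$ is the $2i$-th Stiefel--Whitney class of this underlying bundle. The given class is therefore, modulo two, a pullback under the double covering $S\to S/\sigma$, and it vanishes on $[S]$.
\end{proof}

\section{Moduli spaces}\label{sec:moduli}

\subsection{Framed sheaves}

\begin{definition}\label{def:deformation}
Let $B$ be a real scheme of finite type, and consider an $\eps$-sheaf on $X\times B$ which is flat over $B$ with semistable fibres. We declare its fibres over the points of one connected component of $B(\RR)$ to be equivalent. \emph{Deformation equivalence} is the equivalence relation generated in this way.
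\end{definition}

Equivalent sheaves have the same type, and the class of an $\eps$-sheaf lifts to $\KR^\eps(X)$. This gives the ``only if'' parts of Theorems~\ref{thm:main} and~\ref{thm:K3}. For the rest of this section we assume that $v$ lifts to $\KR^\eps(X)$; in particular $v$ is conjugation-invariant.

Let $\cA$ consist of zero and the semistable sheaves with the same reduced Hilbert polynomial as $v$. It is an abelian subcategory of the category of coherent sheaves. Choose $n$ so that all objects of $\cA$ of rank at most $\rk v$ are $n$-regular, and put $N=\chi(v(n))$. Fix a complex vector space $V$ of dimension $2N$ with an antilinear map $\tau_V$ such that $\tau_V^2=\eps\,\mathrm{id}$.

\begin{definition}
A \emph{framed sheaf} is a semistable sheaf $E$ of class $v$ together with a map $f\colon V\otimes\oh(-n)\to E$ whose image lies in no proper subobject of $E$ in $\cA$.
\end{definition}

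For a framed sheaf $(E,f)$, a morphism $g\colon E\to E'$ in $\cA$ with $gf=0$ is zero, as its kernel contains the image of $f$. In particular framed sheaves have no nontrivial automorphisms.

\begin{proposition}\label{prop:framed}
Framed sheaves have a fine projective moduli scheme $P=P^\eps$. It has a real structure for which the universal sheaf $\cE$ is an $\eps$-sheaf, and every semistable $\eps$-sheaf of class $v$ is a fibre of $\cE$ over $P(\RR)$. At a point where $\Ext^2(E,E)=0$, the scheme $P$ is smooth of dimension $2N^2-\chi(v,v)$. Over the stable locus, $P\to M_H(v)$ is an \'etale locally trivial $\PP^{2N^2-1}$-bundle.
\end{proposition}

\begin{proof}
Let $R$ be the open part of a Quot scheme which parametrizes semistable sheaves $E$ of class $v$ with a basis of $H^0(E(n))$. Then $R\to M_H(v)$ is a good quotient by $\mathrm{GL}_N$ \cite[Section~4.3]{HL10}. Over each affine open subset of $M_H(v)$, take King's quotient \cite{Kin94} of $R\times\Hom(V,\CC^N)$ for the character $\det$. The scalars act trivially on $R$ and with weight one on the second factor, so these quotients glue to a scheme $P$ projective over $M_H(v)$.

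A one-parameter subgroup has a limit at $(E,f)$ exactly when its weight filtration comes from a filtration $E_{\geq i}$ of $E$ in $\cA$ and $f$ factors through $E_{\geq0}$. Its weight is then $\sum_i i\,h^0((E_{\geq i}/E_{\geq i+1})(n))$. If $(E,f)$ is a framed sheaf, then $E_{\geq0}=E$, and the weight of a nontrivial subgroup is positive. If $f$ factors through a proper subobject, then weight $0$ on the subobject and weight $-1$ on the quotient give a negative total weight. Thus the semistable points are the framed sheaves, and they are stable with trivial stabilizers. The quotient is a principal bundle, so the universal family descends to $P$. The statements on smoothness follow because $R$ is smooth of dimension $N^2-\chi(v,v)$ wherever $\Ext^2(E,E)=0$, and because every nonzero $f$ frames a stable sheaf.

Conjugation and $\tau_V$ act on the moduli functor. The square of this operation sends $(E,f)$ to the isomorphic pair $(E,\eps f)$, so we get a real structure on $P$. It has a unique lift $\tau$ to $\cE$ with $\tau f=f\tau_V$. Since $(\tau^2-\eps)f=0$, we have $\tau^2=\eps$. Finally, a semistable $\eps$-sheaf $E$ is framed by any equivariant surjection $V\to H^0(E(n))$.
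\end{proof}

\begin{remark}
Suppose that all semistable sheaves of class $v$ are stable. Then $P^+(\RR)\sqcup P^-(\RR)\to M_H(v)(\RR)$ is a surjection of compact spaces whose fibres are real projective spaces; a sign for which $v$ does not lift is omitted. This map is therefore bijective on connected components. Hence the deformation classes, for both signs together, are the components of $M_H(v)(\RR)$.
\end{remark}

\subsection{A detection lemma}\label{subsec:detection}
Let $P^\circ\subset P$ be a nonempty real open subscheme which is smooth of pure dimension $q$. Resolving its closure over $\RR$, we get a smooth real projective variety $S$ with a real morphism to $P$ which is an isomorphism over $P^\circ$, and in which $P^\circ$ is dense. We pull back $\cE$ to $X\times S$.

Let $\Phi$ be an integral polynomial of weight $q$ in the Chern classes of $\Ind(\xi)$ and of some fixed elements of $\KR^+(S)$. Taking $\xi=v$ gives a class $\Phi_\CC(v)\in H^{2q}(S,\ZZ)$. Taking $\xi\in\KR^\eps(X)$ and replacing each $c_i$ by $w_i$ gives a class $\Phi_\RR(\xi)\in H^q(S(\RR),\ZZ/2)$.

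\begin{lemma}\label{lem:detection}
Assume that
\begin{enumerate}
\item $\Phi_\CC(v)$ has odd degree, and
\item for each $(F,f)\in P^\circ(\RR)$, the class $\Phi_\RR(\kappa(F))$ is nonzero on the component of $S(\RR)$ containing $(F,f)$ and zero on all other components.
\end{enumerate}
Then $P^\circ(\RR)\neq\varnothing$, and any two sheaves of the same type parametrized by $P^\circ(\RR)$ are deformation equivalent.
\end{lemma}

\begin{proof}
Since $v$ lifts to $\KR^\eps(X)$, the class $\Ind(v)$ lifts to $\KR^+(S)$. So $S(\RR)\neq\varnothing$ by (1) and Lemma~\ref{lem:odd}. As $S$ is smooth, every neighbourhood of a real point in $S(\RR)$ meets the dense open set $P^\circ$. By (2), the type $\kappa(F)$ determines the component of $S(\RR)$ containing $(F,f)$.
\end{proof}

\section{Ruled surfaces and Enriques surfaces}\label{sec:ruled}

\subsection{A section with a single zero}
Let $\cU=\pi_{P*}\cE(n)$, a vector bundle of rank $N$ on $P$. The bundle $V^\vee\otimes\cU$ is real.

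\begin{lemma}\label{lem:section}
Let $p=(F,f)\in P$, and assume that $\Ext^2(F,E)=0$ for every semistable $E$ of class $v$. Then there is a vector bundle $T_p$ on $P$, of class $[V^\vee\otimes\cU]-[\cK_F]$, with a section whose zero scheme is the reduced point $p$. If $p$ is real, so are the bundle and the section.
\end{lemma}

\begin{proof}
Let $T_p$ be the cone of the map $\cK_F\to V^\vee\otimes\cU$ given by composition with $f$. At a point $(E,f')$, its cohomology in degree $-1$ is the space of maps $g\colon F\to E$ with $gf=0$, which is zero. Its cohomology in degree $1$ is $\Ext^2(F,E)=0$. Hence $T_p$ is a vector bundle, and for every affine scheme $B$ over $P$ we have an exact sequence
\[
0\to\Hom(F\otimes\oh_B,\cE_B)\to\Gamma(B,V^\vee\otimes\cU)\to\Gamma(B,T_p).
\]
The universal framing $f'$ gives a section of $T_p$. It vanishes on $B$ exactly when $f'=gf$ for some $g\colon F\otimes\oh_B\to\cE_B$. On each fibre the image of $g$ is a subobject containing the image of $f'$. So $g$ is surjective on each fibre, and it is an isomorphism because the Hilbert polynomials agree. Thus the section vanishes on $B$ exactly when $B\to P$ factors through the reduced point $p$. The construction commutes with conjugation.
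\end{proof}

\subsection{Existence and classification}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:K3}(a)]
By Serre duality, $\Ext^2(F,E)$ is dual to $\Hom(E,F\otimes K_X)$. If $K_X\cdot H<0$, this vanishes for all $\mu$-semistable $E$ and $F$ of equal slope, and we take $S=P^\circ=P$. If $X$ is an Enriques surface and $F$ is stable, a nonzero map from a semistable $E$ of class $v$ to $F\otimes K_X$ would be an isomorphism. In odd rank this is impossible, because the integral first Chern classes differ. In this case we take for $P^\circ$ the locus of stable sheaves.

In both cases $P^\circ$ is smooth of dimension $q=2N^2-\chi(v,v)$, which is the rank of $T_p$. Take
\[
\Phi=c_q\bigl([V^\vee\otimes\cU]-\Ind(\xi)\bigr).
\]
For $p=(F,f)\in P^\circ$, Lemmas~\ref{lem:index} and~\ref{lem:section} show that $\Phi_\CC(v)$ is the Euler class of a bundle having a section with one transversal zero, at $p$. Hence it is the class of the point $p$. If $p$ is real, the same section restricts to a section of the fixed part of $T_p$ over $S(\RR)$, again with one transversal zero. So $\Phi_\RR(\kappa(F))$ is the class of $p$ in $S(\RR)$. Lemma~\ref{lem:detection} now proves everything except Theorem~\ref{thm:main}(3).

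For that statement, let $r=\rk v$, and consider the semistable $E$ for which $E^{\vee\vee}/E$ has length $\ell>0$. The bundle $E^{\vee\vee}$ is $\mu$-semistable, hence unobstructed, and it moves in a stack of dimension $-\chi(v,v)-2r\ell$. Its quotients of length $\ell$ form a scheme of dimension $(r+1)\ell$ \cite{EL99}. So the non-locally free locus has codimension at least $r-1\geq2$ in $P$. Removing its real points does not disconnect any component of the manifold $P(\RR)$.
\end{proof}

When $K_X\cdot H<0$, this proof shows that all points of $P$ have the same cohomology class. Hence $P$ is connected as a complex manifold.

\subsection{Rational surfaces}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
(1) The class $v$ is an integral combination of $\oh_X$, a real line bundle and the structure sheaf of a real point, so it lifts to $\KR^+(X)$. Since $H^1(\oh_X)=0$, all real sheaves of class $v$ have isomorphic determinants. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:invariants}.

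(2) Let $v'$ be the class of the given $\mu$-stable sheaf. The framed moduli space for $v'$ is smooth and connected and has a real point, so its real points are Zariski dense. Hence there is a real $\mu$-stable sheaf $F$ of class $v'$. Put $\ell=c_2(v)-c_2(v')\geq s-1$. A subset $I\subset\{1,\dots,s\}$ with $|I|\equiv\ell\pmod 2$ satisfies $|I|\leq\ell$. Choose one point of $X_i$ for each $i\in I$, together with $(\ell-|I|)/2$ pairs of conjugate points. The kernel of a real surjection from $F$ onto the structure sheaf of these points is $\mu$-stable of class $v$. Its class $w_2$ differs from that of $F$ exactly on the $X_i$ with $i\in I$. This gives $2^{s-1}$ types.

(3) A real point of $M_H(v)$ is a polystable sheaf whose stable factors are permuted by conjugation. So it is a sum $E_+\oplus E_-$ of a real and a quaternionic sheaf. Suppose that $E_-\neq0$. Beilinson's resolution expresses $\kappa(E_-)$ in terms of the quaternionic vector spaces $H^j(E_-\otimes\Omega^i(i))$. Therefore the class of $E_-$ has the form $2v_0$, and this class determines $\kappa(E_-)$. By \cite{DLP85}, whether an integral class on $\PP^2$ contains a semistable sheaf depends only on its slope and normalized discriminant. So there is a semistable sheaf $A$ of class $v_0$. The sheaf $A\oplus\sigma^*\overline A$ has both a real and a quaternionic structure, and for the latter it is deformation equivalent to $E_-$. Thus every component of $M_H(v)(\RR)$ contains a real sheaf, and (1) applies with $s=1$.
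\end{proof}

\section{K3 surfaces and abelian surfaces}\label{sec:K3}

In this section $K_X\simeq\oh_X$. By Mukai \cite{Muk84}, the stable locus of $M_H(v)$ is smooth of dimension $d=2-\chi(v,v)$. Moreover, for stable $F$ the Yoneda product on $\Ext^1(F,F)$, with values in the line $\Ext^2(F,F)$, is alternating and nondegenerate.

\subsection{The class of a fibre}
Let $P^\circ$ be the locus of stable sheaves, and choose $S$ as in Section~\ref{subsec:detection}. For a stable sheaf $F$ of class $v$, let $Z_F\simeq\PP^m$ be the fibre of $P^\circ$ over $[F]$, where $m=2N^2-1$. The first assertion below is the formula of \cite{Mar02,KLS06}. We give a proof that also works on the real locus.

\begin{lemma}\label{lem:fibre}
The class $c_d(-\cK_F)$ is Poincar\'e dual to $Z_F$. If $F$ is an $\eps$-sheaf, then $w_d(-\cK_F)$ is Poincar\'e dual to $Z_F(\RR)$ in $S(\RR)$.
\end{lemma}

\begin{proof}
Represent $\cK_F$ by a complex of Hermitian vector bundles $A^0\xrightarrow{\alpha}A^1\xrightarrow{\beta}A^2$, with all data invariant under conjugation if $F$ is an $\eps$-sheaf. Put $A=A^0\oplus A^2$, and consider the smooth bundle map
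\[
D=\alpha+\beta^*\colon A\to A^1 .
\]
At a point with underlying sheaf $E$, its kernel is $\Hom(F,E)\oplus\Ext^2(F,E)$ and its cokernel is $\Ext^1(F,E)$. Since $F$ is stable and $E$ is semistable of the same class, $D$ is injective away from $Z_F$ and has a kernel of rank two along $Z_F$.

Let $\rho\colon\PP(A)\to S$ be the bundle of lines in $A$. Then $D$ defines a section of $\oh(1)\otimes\rho^*A^1$ whose zero set is the $\PP^1$-bundle $\PP(\ker D)$ over $Z_F$. This set has codimension $d+\rk A-2=\rk A^1$.

We check that the section is transversal. The normal space to $Z_F$ is $\Ext^1(F,F)$. In a normal direction $\gamma$, the derivatives of $\alpha$ and $\beta$ induce Yoneda multiplication by $\gamma$ on cohomology, up to sign. Fix a generator of $\Ext^2(F,F)$, and let $J\gamma\in\Ext^1(F,F)$ be its image under the adjoint of $\gamma\circ-$. Transversality at the line spanned by $(a,b)\in\ker D$ means that the $\RR$-linear map
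\[
\gamma\longmapsto a\gamma+bJ\gamma
\]
is injective. This holds because $\gamma\circ\gamma=0$ makes $J\gamma$ orthogonal to $\gamma$, while nondegeneracy gives $J\gamma\neq0$ for $\gamma\neq0$. For $b=0$ the map is complex linear, so the connected zero set receives its complex orientation.

Let $h=c_1(\oh(1))$. The projective bundle formula gives
\[
c_d(A^1-A)=\rho_*\bigl(h\cdot c_{\mathrm{top}}(\oh(1)\otimes\rho^*A^1)\bigr)=\rho_*\bigl(h\cdot[\PP(\ker D)]\bigr)=[Z_F].
\]
If $F$ is an $\eps$-sheaf, pass to the fixed parts over $S(\RR)$. The section stays transversal, and the same calculation with real projective bundles and Stiefel--Whitney classes proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K3}(b)]
The dimension of $S$ is $d+m$. Take
\[
\Phi=c_d(-\Ind\xi)\cdot c_1(\Ind w)^m .
\]
On $X\times Z_F$ the universal sheaf is $F\boxtimes\oh(1)$, so $\Ind w$ restricts to $\chi(w,v)[\oh(1)]$ on $Z_F$. By Lemma~\ref{lem:fibre}, the degree of $\Phi_\CC(v)$ is the odd number $\chi(w,v)^m$. If $F$ is an $\eps$-sheaf, then $Z_F(\RR)\simeq\RR\PP^m$, and $w_1(\Ind w)$ restricts to the generator of its first cohomology. Hence $\Phi_\RR(\kappa(F))$ is the class of a point of $Z_F(\RR)$, and Lemma~\ref{lem:detection} applies.
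\end{proof}

\subsection{The parity condition}

\begin{proposition}\label{prop:example}
There is a real abelian surface with two real rank two bundles which are $\mu$-stable for every polarization and have the same topological type, but are not deformation equivalent.
\end{proposition}

\begin{proof}
Let $C_2=\CC/(\ZZ+i\ZZ)$, with complex conjugation. The real two-torsion point $a_2=(1+i)/2$ lies outside the identity component of $C_2(\RR)$. The curve $C_1=C_2/\langle a_2\rangle$ has connected real locus; let $a_1=1/2\in C_1$. Put $Y=C_1\times C_2$ and $a=(a_1,a_2)$, and let $\pi\colon Y\to X=Y/\langle a\rangle$ be the quotient. The surface $X$ is an extension of $C_2/\langle a_2\rangle$ by $C_1$, so $X(\RR)$ is connected.

For $L\in\Pic^1(C_1)\times\Pic^0(C_2)$, translation by $a$ changes the first factor of $L$ by $\oh(a_1-0)$ and fixes the second. In particular $L$ is not a pullback from $X$. A line bundle $A\subset\pi_*L$ gives a nonzero map $\pi^*A\to L$, which cannot be an isomorphism, so $\pi_*L$ is $\mu$-stable. From $\pi^*\pi_*L=L\oplus t_a^*L$ we see that $\chi(\pi_*L,\pi_*L)=0$, and that $\pi_*L$ determines the pair $\{L,t_a^*L\}$. The stable locus is therefore a smooth surface, and $L\mapsto\pi_*L$ identifies
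\[
\bigl(\Pic^1(C_1)/\langle a_1\rangle\bigr)\times\Pic^0(C_2)
\]
with a connected component of the moduli space, compatibly with conjugation.

Let $F=\pi_*(\oh(0)\boxtimes\oh)$ and $G=\pi_*(\oh(0)\boxtimes\oh(a_2-0))$. Their images in $\Pic^0(C_2)(\RR)$ lie in different components, so they are not deformation equivalent. On the other hand, $\pi$ is a base change of $C_2\to C_2/\langle a_2\rangle$, under which $\oh(a_2-0)$ has trivial norm. Hence $\det F\simeq\det G$. Both bundles have Euler characteristic zero and $X(\RR)$ is connected, so $\kappa(F)=\kappa(G)$ by Proposition~\ref{prop:invariants}.
\end{proof}

\section{Surfaces without real points}\label{sec:pointless}

In this section $X(\RR)=\varnothing$, and we regard $X$ as a scheme over $\RR$. Sheaves, morphisms and curves are defined over $\RR$ unless we say otherwise. Dimensions, degrees and lengths are computed over $\RR$, so every closed point has length two.

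Let $\cS(c)$ be the bounded family of $\mu$-semistable sheaves of rank two with determinant $\Lambda$ and $c_2=c$. It is empty for odd $c$. A \emph{class} will mean an equivalence class for the relation of Definition~\ref{def:deformation}, formed with families whose fibres are of this kind.

\subsection{Arcs and limits}
Let $O=\RR\{t\}$ be the ring of convergent power series. An \emph{arc} is an $O$-flat coherent sheaf $\cE$ on $X_O$ of rank two, with determinant $\Lambda$. It defines a real analytic germ in a Quot scheme, and thus has fibres $\cE_t$ for small real $t$. If $\cE_0\in\cS(c)$, then all these fibres lie in the class of $\cE_0$.

\begin{lemma}\label{lem:langton}
\leavevmode
\begin{enumerate}
\item If the fibres of an arc lie in a class $\cY$ for small $t>0$, then there is an arc with the same generic fibre whose special fibre lies in $\cY$.
\item Consider a flat family of rank two sheaves with determinant $\Lambda$ over a smooth variety $B$. Its $\mu$-semistable fibres over one component of $B(\RR)$ lie in one class.
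\end{enumerate}
\end{lemma}

\begin{proof}
By Langton's theorem \cite{Lan75}, \cite[Appendix~2.B]{HL10}, a $\mu$-semistable generic fibre has a $\mu$-semistable limit. This proves (1). For (2), join the two points by a real analytic path. It meets the Zariski closed locus of fibres that are not $\mu$-semistable at finitely many parameters. At each of them, the fibres on both sides lie in the class of the Langton limit.
\end{proof}

The heart of Theorem~\ref{thm:pointless} is the following statement.

\begin{proposition}\label{prop:boundary}
There is a $c_0$ such that, for $c\geq c_0$, every class in $\cS(c)$ contains a sheaf which is not locally free.
\end{proposition}

We argue by contradiction. Until the end of its proof, we assume that for arbitrarily large $c$ there is a class $\cY\subset\cS(c)$ consisting of locally free sheaves. All bounds below are uniform in $c$ and in $E\in\cY$.

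\subsection{Linear families of extensions}
A saturated line bundle $L$ in $E\in\cY$ gives an extension
\begin{equation}\label{eq:extension}
0\to L\to E\to M\otimes I_Z\to0,\qquad M=\Lambda\otimes L^{-1},\qquad c=L\cdot M+\ell(Z),
\end{equation}
where $Z$ is a finite local complete intersection of length $\ell(Z)$. Put $\delta(L)=(M-L)\cdot H\geq0$. An extension of $M\otimes I_Z$ by $L$ is locally free at $z\in Z$ exactly when its class generates $\sExt^1(M\otimes I_Z,L)$ at $z$ \cite[Section~5.1]{HL10}. The classes which fail to do so form a subspace of codimension at most two.

\begin{lemma}\label{lem:nosections}
Fix $n$. For large $c$, we have $H^0(E(n))=0$ for all $E\in\cY$. Consequently, for large $c$, no line bundle from a fixed bounded family is a subsheaf of a member of $\cY$.
\end{lemma}

\begin{proof}
Suppose not. Among all extensions \eqref{eq:extension} with $E\in\cY$ and $H^0(L(n))\neq0$, choose one with $L\cdot H$ maximal, and let $\psi_0\in W=\Ext^1(M\otimes I_Z,L)$ be its class. Since $L(n)$ is effective of bounded degree, $L$ lies in a bounded family. So for large $c$ we have $Z\neq\varnothing$ and $\dim W\geq\ell(Z)-\chi(L\otimes M^{-1})\geq3$. Choose $0\neq\psi\in W$ whose extension is not locally free.

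Apply Lemma~\ref{lem:langton} to the extensions $\psi+t(\psi_0-\psi)$. Near $t=0$ we obtain an arc $\cE$ with the same generic fibre as this family and with $\cE_0\in\cY$. After multiplication by a power of $t$, the inclusion of $L$ extends to $\cE$ and is nonzero on the special fibre. There it is saturated, by maximality. Hence $\cE/L$ is flat over $O$ with torsion-free fibres, and it equals $M\otimes I_Z\otimes O$ because the Hilbert scheme is separated. So $\cE$ is given by an element of $W\otimes O$ proportional to $\psi+t(\psi_0-\psi)$. The class of $\cE_0$ is then a multiple of $\psi$, and $\cE_0$ is not locally free. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:fewzeros}
Fix $e$. For large $c$, the length $\ell(Z)$ in \eqref{eq:extension} is bounded in terms of $e$ whenever $\delta(L)\leq e$.
\end{lemma}

\begin{proof}
If $H^0$ or $H^2$ of $L\otimes M^{-1}$ were nonzero, then $2L-\Lambda$ or $K_X+\Lambda-2L$ would be effective of bounded degree, contrary to Lemma~\ref{lem:nosections}. So both vanish. It follows that the spaces $\Ext^1(M\otimes I_{Z'},L)$ form a vector bundle over the Hilbert scheme, carrying a universal extension, and that each of them surjects onto $H^0(\sExt^1(M\otimes I_{Z'},L))$.

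Let $b$ be the dimension of the family of complex curves of degree at most $e$, and suppose that $\ell=\ell(Z)\geq b+3$. The Hilbert scheme is smooth and geometrically irreducible. So we can choose a reduced real $Z'$ close to $Z$ such that no $\ell-2$ of its complex points lie on one of these curves. Take an extension $E'$ of $M\otimes I_{Z'}$ by $L$ which fails to be locally free at exactly one closed point $z$.

A rank one subsheaf of $E'$ of slope greater than $\mu(E')$ injects into $M\otimes I_{Z'}$, so its double dual is $M(-\Gamma)$ with $\Gamma\geq 0$ of degree at most $e$. This double dual maps to $E'$ away from $z$, so $\Gamma$ contains $Z'\setminus\{z\}$, which is impossible. Thus $E'$ is $\mu$-semistable. By Lemma~\ref{lem:langton}(2) it lies in $\cY$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:modification}
Let $\Gamma$ be an integral curve, and suppose that $E\in\cY$ has no saturated line bundle $L$ with $\delta(L)\leq2\,\Gamma\cdot H$. Let $E\to Q$ be a surjection onto a torsion-free rank one sheaf on $\Gamma$, with kernel $E'$. Then $\ext^1(Q,E')\leq4$.
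\end{lemma}

\begin{proof}
The sheaf $E'$ is locally free, and $\Ext^1(Q,E')$ is the space of sections of the torsion-free rank two sheaf $\sExt^1(Q,\oh_X)\otimes E'$ on $\Gamma$. If its dimension exceeds four, some $\psi\neq0$ vanishes at a given regular closed point of $\Gamma$. Let $E_\psi$ be the corresponding extension. Near a regular point where $\Gamma$ has equation $y$, it is the cokernel of $(\psi,y)\colon\oh_X\to E'\oplus\oh_X$. So it is free at the generic point of $\Gamma$, hence torsion-free, but it is not locally free.

A rank one subsheaf of $E_\psi$ of slope greater than $\mu(E)$ would meet $E'\subset E$ in a sheaf of slope greater than $\mu(E)-\Gamma\cdot H$, against the hypothesis. So $E_\psi$ is $\mu$-semistable. It lies in $\cY$ by Lemma~\ref{lem:langton}(2), a contradiction.
\end{proof}

\begin{lemma}\label{lem:restriction}
If an effective divisor $B$ and a line bundle $A$ range over bounded families, then $h^0(\sEnd E\otimes A|_B)\leq C_1\sqrt c$ for all $E\in\cY$, with a constant $C_1$.
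\end{lemma}

\begin{proof}
Filtering $\oh_B$, we reduce to an integral curve $B=\Gamma$. Let $\nu$ be its normalization. If $\nu^*E$ is semistable, the number in question is bounded. Otherwise, let $0\to L'\to\nu^*E\to M'\to0$ be the Harder--Narasimhan filtration, and put $k=\deg L'-\deg M'$. The number in question is then at most $k$ plus a constant, so we must bound $k$.

Suppose first that there is an extension \eqref{eq:extension} with $\delta(L)\leq2\,\Gamma\cdot H$. The class $\xi=M-L$ has bounded degree and satisfies $\xi^2\geq\Lambda^2-4c$. By the Hodge index theorem, $|\xi\cdot\Gamma|$ is at most a constant times $\sqrt c$. By Lemma~\ref{lem:fewzeros}, the map $\nu^*L\to\nu^*E$ has a bounded number of zeros, counted with multiplicity. Hence $k$ is at most $|\xi\cdot\Gamma|$ plus a constant.

If there is no such extension, let $Q$ be the image of $E\to\nu_*M'$, with kernel $E'$. Up to bounded terms, Riemann--Roch gives
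\[
\ext^1(Q,E')\geq-2\chi(Q)\geq-2\chi(M')=k .
\]
So $k$ is bounded by Lemma~\ref{lem:modification}.
\end{proof}

\subsection{A lifting lemma}
We use the following fact \cite[Section~20.2]{AS04}. Let $Q\colon T\to W$ be a quadratic map of finite-dimensional real vector spaces. If for every nonzero $\varphi\in W^\vee$ the form $\varphi\circ Q$ is positive definite on a subspace of dimension $\dim W$, then $Q$ has a zero at which its differential is surjective.

\begin{lemma}\label{lem:lifting}
Fix a nonzero effective divisor $D$. For large $c$ the following holds. Let $E\in\cY$, and let $\cG$ be a deformation of $E|_D$ over $O$ with fixed determinant. Then there is an arc $\cE$ with $\cE_0=E$ whose restriction to $D$ is the pullback of $\cG$ by $t\mapsto t^3$.
\end{lemma}

\begin{proof}
Put $\cV=\sEnd_0E(-D)$, $T=H^1(\cV)$ and $W=H^2(\cV)$. These are the tangent and obstruction spaces for deformations of $E$ with fixed determinant and with an identification of the restriction to $D$ with $\cG$. There are no infinitesimal automorphisms, as $H^0(\cV)=0$. By obstruction theory, the universal formal deformation is the zero scheme of a $W$-valued power series $\Theta(t,\alpha)$, with $\alpha\in T$, such that
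\[
\Theta(0,\alpha)=Q(\alpha)+\text{terms of higher order},\qquad Q(\alpha)=\alpha\cup\alpha .
\]
Suppose that $Q$ has a zero with surjective differential. Since $t^{-2}\Theta(t^3,t\alpha)\equiv Q(\alpha)$ modulo $t$, Hensel's lemma gives a solution $\alpha\in T[[t]]$ of $\Theta(t^3,t\alpha)=0$. Grothendieck's existence theorem and Artin approximation \cite{Art69} then give the required arc.

It remains to verify the criterion above. We have $W^\vee=H^0(\sEnd_0E\otimes K_X(D))$. Its dimension is bounded by the Le Potier--Simpson estimate \cite[Section~3.3]{HL10}, since $\sEnd E$ is $\mu$-semistable. Let $0\neq\varphi\in W^\vee$, and let $n_+$ and $n_0$ be the positive index and the nullity of $q=\varphi\circ Q$. We show that $n_+$ tends to infinity with $c$, uniformly in $E$ and $\varphi$.

First, $\det\varphi\neq0$. Otherwise $\varphi$ is nilpotent, and for $L=\ker\varphi$ the divisor $2L-\Lambda+K_X+D$ is effective of bounded degree, contrary to Lemma~\ref{lem:nosections}. Let $s_D$ be the equation of $D$. By Serre duality, the radical of $q$ is the kernel of the map on $H^1(\cV)$ induced by $s_D[\varphi,-]$. For traceless $2\times2$ matrices one has
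\[
[\varphi,[\varphi,x]]=-4(\det\varphi)\,x-2\tr(\varphi x)\,\varphi .
\]
The second term factors through a fixed line bundle, so it has bounded rank on $H^1$. The kernel of multiplication by $s_D^2\det\varphi$ on $H^1(\cV)$ is a quotient of $H^0(\cV(B)|_B)$, where $B$ is the divisor of $s_D^2\det\varphi$. Hence $n_0\leq C_2\sqrt c$ for a constant $C_2$, by Lemma~\ref{lem:restriction}.

Since $X(\RR)=\varnothing$, the Artin--Lang theorem \cite[Section~4.1]{BCR98} shows that $-1$ is a sum of squares in $\RR(X)$. So we can fix nonzero sections $h_0,\dots,h_k$ of some $\oh(m)$ with $\sum h_i^2=0$. Then
\[
\sum_{i}q(h_i\alpha)=0\qquad\text{for all }\alpha\in H^1(\cV(-m)).
\]
Let $T_-\subset T$ be a maximal negative definite subspace; it has codimension $n_++n_0$. If all $h_i\alpha$ lie in $T_-$, this identity forces $h_0\alpha=0$. Therefore
\[
(k+1)(n_++n_0)\geq\rk\bigl(h_0\colon H^1(\cV(-m))\to T\bigr)\geq4c-C_3\sqrt c ,
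\]
where the last inequality follows from Riemann--Roch and Lemma~\ref{lem:restriction}. This proves the claim on $n_+$.
\end{proof}

\subsection{Reaching the boundary}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
Fix a smooth curve $C\in|nH|$ of genus $g$, with $n$ so large that
\[
C^2>g+3\qquad\text{and}\qquad g-1-K_X\cdot C\geq5 .
\]
Fix also a smooth curve $C'\in|n'H|$, transversal to $C$, whose genus $g'$ satisfies $g'-1>2n'\,C\cdot H$. Take $c$ so large that Lemma~\ref{lem:lifting} applies to $D=2C$ and to $D=C+C'$.

Among all $E\in\cY$ and all line subbundles $L\subset E|_C$, choose one with $\deg L$ maximal. Let $M$ be the quotient, and put $k=\deg L-\deg M$. The curve $C$ has line bundles of every even degree, so Riemann--Roch gives $k\geq-2g-2$. Hence $\deg(L^{-1}\otimes M(-C))<g-1$, and $\Ext^1_C(L,M(-C))\neq0$. We claim that
\begin{equation}\label{eq:claim}
\Ext^1_C(M,L)=0 .
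\end{equation}

Keep $L$ and $M$ fixed, and consider all exact sequences $0\to L\xrightarrow{i}E|_C\xrightarrow{j}M\to0$ with $E\in\cY$. Such a sequence has a class $u\in\Ext^1_C(M,L)$. The kernel $E'$ of $E\to M$ fits into a sequence
\[
0\to M(-C)\to E'|_C\to L\to0 ,
\]
whose class $u'\in\Ext^1_C(L,M(-C))$ depends only on $i$, $j$ and $E|_{2C}$. Rescaling $i$ or $j$ multiplies $u$ and $u'$ by inverse scalars. Let $\Omega$ be the set of all tensors $u\otimes u'$ obtained in this way. It is semialgebraic, because $\cS(c)$ is bounded.

The set $\Omega$ is compact. By the curve selection lemma, it suffices to consider a family of such sequences over the fraction field of $O$, with members in $\cY$ for small $t>0$, and to show that $u\otimes u'$ has a limit in $\Omega$. By Lemma~\ref{lem:langton}(1), the bundles extend to an arc with special fibre in $\cY$. Rescale $i$ so that it extends and is nonzero at $t=0$. By the maximality of $\deg L$, it is then the inclusion of a subbundle. The quotient is $M\otimes O$, since the determinant is fixed. So after rescaling $j$ the whole sequence extends, and the limit exists in $\Omega$.

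Choose Euclidean norms on the two Ext groups, and a sequence for which $\|u\|\cdot\|u'\|$ is maximal. Cover $2C$ by two affine open sets on which $E$ has frames adapted to $L$, so that $C$ has an equation $y$ on the overlap. The transition matrix has the form
\[
\gamma=\begin{pmatrix}*&b\\ yb'&*\end{pmatrix},
\]
where, up to the diagonal units, $b$ and $b'$ are \v Cech cocycles on $C$ representing $u$ and $u'$. For arbitrary functions $x$ and $x'$ on the overlap, the matrices
\[
\begin{pmatrix}1&tx\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&0\\tyx'&1\end{pmatrix}
\]
define a deformation of $E|_{2C}$ which preserves $L$, $M$ and the determinant. Its classes are $u+tu_1$ and $u'+tu_1'$, where $u_1$ and $u_1'$ can be prescribed freely. If \eqref{eq:claim} fails, we can arrange that both norms increase strictly for $t>0$. By Lemma~\ref{lem:lifting} these deformations are realized in $\cY$, which contradicts maximality. So \eqref{eq:claim} holds, and therefore $k\geq g-1$.

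Next we deform $E$ without changing $E|_C$. On a general complex rank two bundle on $C'$ with given determinant, every line subbundle $L'$ with quotient $M'$ satisfies $\deg M'-\deg L'\geq g'-1$ \cite{LN83}. The stack of bundles with given determinant is smooth and geometrically irreducible. So $E|_{C'}$ has a deformation over $O$, with fixed determinant, whose members have this property for small $t\neq0$. Glue it to the constant family on $C$ along the finite scheme $C\cap C'$, and apply Lemma~\ref{lem:lifting}. We obtain a new $E\in\cY$ with the same restriction to $C$, in which every saturated line bundle $L_1$ satisfies
\[
n'\delta(L_1)\geq g'-1>2n'\,C\cdot H .
\]
Thus Lemma~\ref{lem:modification} applies with $\Gamma=C$ and $Q=M$. However,
\[
\ext^1_X(M,E')\geq\chi\bigl(M^{-1}\otimes E'(C)|_C\bigr)=k+C^2+2-2g=k-K_X\cdot C\geq5 .
\]
This contradiction proves the proposition.
\end{proof}

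\subsection{Connectedness}

\begin{proof}[Proof of Theorem~\ref{thm:pointless}]
Let $F$ be a vector bundle on a dense open subset $U\subset X$, and let $\ell$ be even. The real locus of the Quot scheme of length $\ell$ quotients of $F$ maps properly onto the connected space $\mathrm{Sym}^{\ell/2}(U(\CC)/\sigma)$. Its fibres are products of complex punctual Quot schemes, which are irreducible \cite{EL99}. So this real locus is connected.

For $F\in\cS(c)$, let $F[\ell]$ be the class in $\cS(c+\ell)$ of a subsheaf of colength $\ell$. It is independent of the subsheaf, by the previous paragraph applied to $F^{\vee\vee}$. It depends only on the class of $F$, since a quotient supported where $F$ is locally free extends to the nearby members of any family.

By Proposition~\ref{prop:boundary} and descending induction, every class has the form $F[\ell]$ with $F$ locally free and $c_2(F)<c_0$. By Bogomolov's inequality and boundedness, these $F$ fall into finitely many classes. An equality $F[\ell]=F'[\ell']$ persists when both colengths are increased by two. It therefore suffices to show that any two $\mu$-semistable rank two bundles $F$ and $F'$ with determinant $\Lambda$ satisfy one such equality.

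Choose $n\gg0$ and write $F$ and $F'$ as extensions of $M\otimes I_Z$ and $M\otimes I_{Z'}$ by $L=\oh(-n)$, where $M=\Lambda(n)$. Choose a finite subscheme $W$, disjoint from $Z$ and $Z'$, with
\[
H^0(K_X\otimes M\otimes L^{-1}\otimes I_W)=0 .
\]
Add closed points of $U=X\setminus W$ to $Z$ and $Z'$ to obtain subschemes $Z_1$ and $Z_1'$ of the same length. The preimages of $M\otimes I_{W\cup Z_1}$ in $F$ and of $M\otimes I_{W\cup Z_1'}$ in $F'$ are subsheaves of finite colength.

As $Z''$ ranges over the Hilbert scheme of $U$, the groups $\Hom$ and $\Ext^2$ from $M\otimes I_{W\cup Z''}$ to $L$ vanish. So the groups $\Ext^1$ form a vector bundle with a universal extension. Its total space is smooth, and its real locus is connected by the first paragraph. Both subsheaves occur in this family, so they lie in the same class by Lemma~\ref{lem:langton}(2).
\end{proof}

\begin{remark}
Two questions are left open. First, unlike on curves, a lift of $v$ need not be the type of a semistable sheaf. For example, ideal sheaves of one point realize only $s$ of the $2^{s-1}$ possible values of $w_2$. We do not determine which types occur outside the range of Corollary~\ref{cor:rational}(2). Second, we do not prove an analogue of Theorem~\ref{thm:pointless} in higher rank or for surfaces with real points. In the latter case the relation $\sum h_i^2=0$ is not available, and we have no other lower bound for the index in Lemma~\ref{lem:lifting}.
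\end{remark}

\end{document}
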